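# A short proof of Vilalta's theorem on nowhere scattered multiplier algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vilalta proved that the multiplier algebra of a σ-unital C\*-algebra is nowhere scattered if orthogonal sequences in the algebra are uniformly weakly divisible. We prove this directly from the definitions, in two short lemmas. A rank-one operator in a representation of the multiplier algebra produces a character on a product of orthogonal hereditary subalgebras. Uniform divisibility excludes such a character, because a scalar $m\times(m+1)$ matrix has a nonzero kernel.

## 1. Introduction

A C\*-algebra is *nowhere scattered* if it has no closed ideals $I\subseteq J$ such that $J/I$ is isomorphic to the compact operators $\mathcal K(H)$ on a nonzero Hilbert space [TV, Theorem 3.1]. A *character* is a nonzero \*-homomorphism to $\mathbb C$. We write $\operatorname{her}(a)=\overline{aAa}$ for $a\in A_+$, and $\prod_i B_i$ for the C\*-algebra of bounded sequences. We regard $A$ and the matrices over $A$ as sitting in the upper left corner of $A\otimes\mathcal K$.

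For positive $a,b\in A\otimes\mathcal K$, write $a\precsim b$ if $a$ is a limit of elements $r^*br$. The resulting classes $[a]$ form the Cuntz semigroup $\operatorname{Cu}(A)$, with addition given by direct sum. Following [RR], $[a]$ is *weakly $(k,n)$-divisible* if for every $\gamma>0$ there are $y_1,\dots,y_n\in(A\otimes\mathcal K)_+$ with
$$[(a-\gamma)_+]\le[y_1]+\dots+[y_n],\qquad k[y_j]\le[a]\quad(1\le j\le n).$$

We reprove the main theorem of [V].

**Theorem** (Vilalta [V, Theorem 5.11]). *Let $A$ be a σ-unital C\*-algebra. Suppose that for every sequence $(a_i)$ of pairwise orthogonal positive elements of $A$ there are $m,n\ge1$ such that $m[a_i]$ is weakly $(2m,n)$-divisible for all $i$. Then $\mathcal M(A)$ is nowhere scattered.*

### Previous work

To my knowledge, the proof in [V] is the only one in the literature. Stronger conclusions are known for special classes. Farah and Szabó [FS] show that multiplier algebras of σ-unital $\mathcal Z$-stable algebras are separably $\mathcal Z$-stable. Ng, Thiel and Vilalta [NTV] obtain the Global Glimm Property for $\mathcal M(A)$ when $A$ is σ-unital, nowhere scattered and of real rank zero, using [V] as an input.

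The proof in [V] has four stages.

1. Modulo $A$, a positive multiplier is a sum of two block-diagonal ones. This is extracted from [KR, Lemma 4.10].
2. Block-diagonal multipliers are shown to satisfy a divisibility condition in $\operatorname{Cu}(\mathcal M(A))$ [V, Lemma 5.8]. This is the technical core. It uses [RR, Lemma 2.3], the norm-controlled comparison lemma [KNZ, Lemma 2.2], and a strict convergence argument from [KNZ, Proposition 4.4].
3. Divisibility is transferred to sums, and so to the corona algebra [V, Lemmas 3.3, 3.4, 5.7 and Proposition 5.9].
4. One applies a Cuntz semigroup criterion for nowhere scatteredness [V, Lemma 5.4] and permanence under extensions [TV, Proposition 4.2].

### What is new

The new step is Lemma 1, a reduction that involves no divisibility: *if $\mathcal M(A)$ is not nowhere scattered, then some product of orthogonal hereditary subalgebras of $A$ has a character.*

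After this reduction, no Cuntz comparison in $\mathcal M(A)$ is needed. To rule out a character, it suffices to satisfy two approximate relations with one fixed error. These relations come straight from the definition of $\precsim$, and their solutions are automatically bounded (Lemma 2). This replaces stage 2. Stages 3 and 4 disappear, as does the corona algebra, and stage 1 becomes a single estimate that we prove.

Sections 2 and 3 contain the whole proof. They use only textbook facts about functional calculus, approximate units, strict convergence and extending a representation from an ideal. In particular, they use neither quasicentral approximate units nor any structure theory of Cuntz semigroups. Section 4 recovers the applications in [V]. Section 5 gives a by-product: the parameter $m$ in the theorem can always be reduced to $1$.

Several ingredients have precedents. Cutting a multiplier along an approximate unit goes back to Elliott [E]; see also [KR]. The link between uniform divisibility and characters of products is due to Robert and Rørdam [RR, Section 8] for unital algebras, and Lemma 2 is a nonunital, amplified version of their idea. Summands like our $c_j$, and the rank count $m<m+1$, also occur in [V, Lemmas 5.8 and 5.4].

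## 2. From a rank-one operator to a character

**Lemma 1.** *Let $A$ be σ-unital. If $\mathcal M(A)$ is not nowhere scattered, then there is a sequence $(a_i)$ of pairwise orthogonal positive elements of $A$ such that $\prod_i\operatorname{her}(a_i)$ has a character.*

*Proof.* Some ideal $J$ of $\mathcal M(A)$ maps onto $\mathcal K(H)$ with $H\neq0$. Extend this map to a unital representation $\pi$ of $\mathcal M(A)$ on $H$. Choose a unit vector $\xi$ and $T\in J_+$ such that $\pi(T)$ is the projection onto $\mathbb C\xi$. Put $\varepsilon=1/100$.

*Choosing blocks.* Functional calculus on a strictly positive element gives an approximate unit $(e_i)_{i\ge1}$ of positive contractions in $A$ with $e_{i+1}e_i=e_i$. Since $Te_i\in A$, we can pass to a subsequence so that
$$\|(1-e_{i+1})Te_i\|\le\varepsilon\,2^{-i-1}\qquad(i\ge1).\tag{1}$$
Put $e_i=0$ for $i\le0$, and $f_i=e_i-e_{i-1}\ge 0$. Then
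$$e_kf_i=0\quad(k\le i-2),\qquad e_kf_i=f_i\quad(k\ge i+1).\tag{2}$$

Let $N$ be a residue class of positive integers modulo $4$. By (2), the algebras $\operatorname{her}(f_i)$, $i\in N$, are pairwise orthogonal, and each $e_k$ annihilates all but finitely many of them. So for a bounded sequence $x_i\in\operatorname{her}(f_i)$, the series $\sum_{i\in N}x_i$ has bounded partial sums and converges strictly. Summation identifies $\prod_{i\in N}\operatorname{her}(f_i)$ with a C\*-subalgebra of $\mathcal M(A)$.

The four sums $F=\sum_{i\in N}f_i$ add up to $1$, so we can fix $N$ with $\|\pi(F)\xi\|\ge1/4$. Then
$$S=\pi(FTF)$$
has rank one, and $\|S\|=\|\pi(F)\xi\|^2\ge1/16$.

*Discarding the off-diagonal part.* Put
$$R=\sum_{i\in N}f_iTf_i,\qquad F_i=\sum_{k\in N,\ k<i}f_k.$$
For $i\in N$, the contractions $f_i$ and $F_i$ satisfy $f_i=f_i(1-e_{i-2})$ and $F_i=e_{i-3}F_i$, by (2). Hence (1) gives
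$$\|FTF-R\|=\Big\|\sum_{i\in N}(f_iTF_i+F_iTf_i)\Big\|\le2\sum_{i\in N}\|(1-e_{i-2})Te_{i-3}\|\le\varepsilon .$$
Thus $\|S-\pi(R)\|\le\varepsilon$.

*The character.* Put
$$a_i=(f_iTf_i-2\varepsilon)_+\in\operatorname{her}(f_i),\qquad P=\prod_{i\in N}\operatorname{her}(a_i)\subseteq\mathcal M(A),\qquad a=\sum_{i\in N}a_i\in P.$$
Since $\|R-a\|\le2\varepsilon$, we have $\|\pi(a)\|\ge1/16-3\varepsilon>0$. So $P$ acts nontrivially on the closed linear span $H_0$ of $\pi(P)H$.

Functional calculus gives $(f_iTf_i)a_i=(a_i+2\varepsilon)a_i$. Therefore $Rx=(a+2\varepsilon)x$ for all $x\in P$, and $\pi(R)$ agrees with $\pi(a)+2\varepsilon$ on $H_0$. For a unit vector $\eta\in H_0$ we get
$$\langle S\eta,\eta\rangle\ge\langle\pi(R)\eta,\eta\rangle-\varepsilon\ge\varepsilon .$$
The rank-one operator $S$ is thus injective on $H_0$. Hence $\dim H_0=1$, and $P$ acts on $H_0$ by a character. ∎

## 3. Divisibility excludes characters

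We isolate the part of the hypothesis that we use. Say that $a\in A_+$ satisfies $D(m,n)$ if for every $\gamma>0$ there are $y_1,\dots,y_n\in(A\otimes\mathcal K)_+$ with
$$[(a-\gamma)_+]\le[y_1]+\dots+[y_n],\qquad(m+1)[y_j]\le m[a]\quad(1\le j\le n).$$
If $m[a]$ is weakly $(2m,n)$-divisible, then $a$ satisfies $D(m,n)$, because $1\le m$ and $m+1\le2m$.

**Lemma 2.** *Fix $m,n\ge1$. For each $i$, let $a_i$ be a positive element of a C\*-algebra $A_i$ that satisfies $D(m,n)$. Then $P=\prod_i\operatorname{her}(a_i)$ has no character.*

*Proof.* Put $\delta=1/(n+2)$. First consider a single $a\in A_+$ satisfying $D(m,n)$. Let $B=\operatorname{her}(a)$ and $b\in B_+$. We claim that there are $c_1,\dots,c_n\in B_+$ and $m\times(m+1)$ matrices $x_1,\dots,x_n$ over $B$ such that
$$\Big\|b-\sum_{j=1}^nc_j\Big\|<\delta,\qquad\|c_j\otimes1_{m+1}-x_j^*x_j\|<\delta\quad(1\le j\le n).\tag{3}$$

Since $b\precsim a$, there are $r\in A$ and $\gamma>0$ with $\|b-r^*(a-\gamma)_+r\|<\delta$. Take $y_1,\dots,y_n$ as in $D(m,n)$ for this $\gamma$. Since $(a-\gamma)_+\precsim y_1\oplus\dots\oplus y_n$, there are $s_j\in A\otimes\mathcal K$ with $\|b-\sum_js_j^*y_js_j\|<\delta$. For $u$ far enough along an approximate unit of $B$, the elements
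$$c_j=us_j^*y_js_ju\in B_+$$
satisfy the first inequality in (3).

Next, $c_j\otimes1_{m+1}\precsim y_j\otimes1_{m+1}\precsim a\otimes1_m$. So there is $t_j\in A\otimes\mathcal K$ with $\|c_j\otimes1_{m+1}-t_j^*(a\otimes1_m)t_j\|<\delta$. For $v$ far enough along an approximate unit of $B$, the element
$$x_j=(a^{1/2}\otimes1_m)\,t_j\,(v\otimes1_{m+1})$$
satisfies the second inequality. It is an $m\times(m+1)$ matrix with entries in $a^{1/2}Av\subseteq B$. This proves the claim.

Because the $c_j$ are positive, (3) forces $\|c_j\|\le\|b\|+\delta$ and $\|x_j\|^2\le\|b\|+2\delta$.

Now suppose that $\chi$ is a character of $P$, and choose $b\in P_+$ with $\chi(b)=1$. Apply the claim in each coordinate. By the norm bounds, we obtain $c_j\in P_+$ and $m\times(m+1)$ matrices $x_j$ over $P$ that satisfy (3) with $\le$ in place of $<$. Applying $\chi$ to the entries of $x_j$ gives a scalar $m\times(m+1)$ matrix $X_j$ with
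$$\|\chi(c_j)1_{m+1}-X_j^*X_j\|\le\delta.$$
Since $X_j$ has a nonzero kernel, $\chi(c_j)\le\delta$. Hence
$$1=\chi(b)\le\delta+\sum_{j=1}^n\chi(c_j)\le(n+1)\delta<1,$$
a contradiction. ∎

**Proof of the Theorem.** If $\mathcal M(A)$ were not nowhere scattered, Lemma 1 would give an orthogonal sequence $(a_i)$ in $A_+$ such that $\prod_i\operatorname{her}(a_i)$ has a character. By hypothesis, all the $a_i$ satisfy $D(m,n)$ for a single pair $(m,n)$. This contradicts Lemma 2. ∎

## 4. The applications

For completeness we deduce [V, Theorems 1.4 and 5.12]. The external inputs are the divisibility results for $A$ that [V] also relies on. None of them concerns multiplier algebras.

The *rank* of $x=[a]\in\operatorname{Cu}(A)$ is the function $\hat x(\tau)=\lim_l\tau(a^{1/l})$ on the cone $\operatorname{QT}(A)$ of lower semicontinuous $[0,\infty]$-valued 2-quasitraces. Write $x<_sy$ if $\hat x\le\lambda\hat y$ for some $\lambda\in(0,1)$. The algebra has *$k$-comparison* if $x<_sy_0,\dots,y_k$ implies $x\le y_0+\dots+y_k$.

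All ranks lie in a cone of functions $L(\operatorname{QT}(A))$ [APRT], and $A$ has a *surjective rank map* if every function in this cone is a rank. We use only the consequence that positive scalar multiples of ranks are ranks.

**Corollary** (Vilalta). *Let $A$ be a σ-unital C\*-algebra that has one of the following:*

1. *real rank zero;*
2. *finite nuclear dimension;*
3. *$k$-comparison for some $k$, together with either a surjective rank map or stable rank one.*

*Then $A$ is nowhere scattered if and only if $\mathcal M(A)$ is.*

*Proof.* Nowhere scatteredness passes to ideals by definition. Conversely, let $A$ be nowhere scattered. By Lemmas 1 and 2, it suffices to find $m,n$ such that every $a\in A_+$ satisfies $D(m,n)$.

(1) In a nowhere scattered algebra of real rank zero, every Cuntz class has the form $2y+3z$ [TV, Theorem 9.1]. Writing $[a]$ in this form gives $2(y+z)\le[a]\le3(y+z)$. So $D(1,3)$ holds.

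(2) Let $d$ be the nuclear dimension of $A$. Then $B=\operatorname{her}(a)$ has nuclear dimension at most $d$ [WZ, Proposition 2.5] and has no character [TV, Theorem 3.1]. For such an algebra with strictly positive element $a$, and any $\gamma>0$, [RT, Proposition 3.2(i)] gives completely positive contractive order zero maps $\varphi_1,\dots,\varphi_{2(d+1)}\colon M_2\to B$ with
$$[(a-\gamma)_+]\le\sum_j[\varphi_j(1)].$$
Since $[\varphi_j(1)]=2[\varphi_j(e_{11})]\le[a]$, we obtain $D(1,4(d+1))$.

(3) Put $x=[a]$. We first find $y\in\operatorname{Cu}(A)$ with $\hat y=\hat x/(k+3)$. This is immediate if the rank map is surjective.

Suppose instead that $A$ has stable rank one. Every separable subalgebra of $A$ lies in a separable nowhere scattered subalgebra, and nowhere scatteredness passes to inductive limits [TV, Propositions 4.10 and 4.6]. The same two statements are standard for stable rank one. Alternating the two enlargements, we find a separable subalgebra $C\ni a$ with both properties. Such an algebra has a surjective rank map [APRT, Theorem 7.14]. Choose $y$ in $\operatorname{Cu}(C)$. Its image in $\operatorname{Cu}(A)$ has the required rank, since quasitraces on $A$ restrict to $C$.

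Now $(k+2)y<_sx<_s(k+4)y$. By $k$-comparison,
$$(k+2)y\le(k+1)x,\qquad x\le(k+1)(k+4)y.$$
So $D\big(k+1,(k+1)(k+4)\big)$ holds. ∎

## 5. Two by-products

The product in Lemma 1 is a hereditary subalgebra of $\ell^\infty(A)$. Hereditary subalgebras of nowhere scattered algebras have no characters [TV, Theorem 3.1]. Therefore, *if $A$ is σ-unital and $\ell^\infty(A)$ is nowhere scattered, then so is $\mathcal M(A)$.*

Lemma 2 also shows that the two conditions in [V, Question 1.2], one with the amplification $m$ and one without it, are equivalent.

**Proposition.** *For all $m,n\ge1$ there is $n'$ with the following property. If a positive element $a$ of any C\*-algebra satisfies $D(m,n)$, then $[a]$ is weakly $(2,n')$-divisible. In particular, this holds when $m[a]$ is weakly $(2m,n)$-divisible.*

*Proof.* Suppose not. Then for each $i$ there are a positive element $a_i$ satisfying $D(m,n)$ and a number $\gamma_i>0$ such that $[(a_i-\gamma_i)_+]$ is not dominated by a sum of $i$ classes $y$ with $2y\le[a_i]$. Define $b=(b_i)\in P=\prod_i\operatorname{her}(a_i)$ by $b_i=\min(a_i/\gamma_i,1)$. Then $(a_i-\gamma_i)_+\precsim(b_i-\tfrac12)_+$.

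By Lemma 2, $P$ has no character. A C\*-algebra without characters is generated by its square-zero elements ([R, Theorem 1.3 and Corollary 2.3]; see the proof of [TV, Lemma 4.7]). So $b$ lies in the closed ideal they generate, and there are square-zero elements $z_1,\dots,z_l\in P$ with
$$[(b-\tfrac12)_+]\le[z_1^*z_1]+\dots+[z_l^*z_l].$$
Every square-zero $z\in\operatorname{her}(a_l)$ satisfies $2[z^*z]=[z^*z+zz^*]\le[a_l]$. The $l$-th coordinate of the displayed inequality therefore contradicts the choice of $a_l$. ∎

## References

[APRT] R. Antoine, F. Perera, L. Robert and H. Thiel, *C\*-algebras of stable rank one and their Cuntz semigroups*, Duke Math. J. 171 (2022), 33–99.

[E] G. A. Elliott, *Derivations of matroid C\*-algebras, II*, Ann. of Math. 100 (1974), 407–422.

[FS] I. Farah and G. Szabó, *Coronas and strongly self-absorbing C\*-algebras*, preprint, 2024.

[KNZ] V. Kaftal, P. W. Ng and S. Zhang, *Strict comparison of positive elements in multiplier algebras*, Canad. J. Math. 69 (2017), 373–407.

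[KR] E. Kirchberg and M. Rørdam, *Infinite non-simple C\*-algebras: absorbing the Cuntz algebra $\mathcal O_\infty$*, Adv. Math. 167 (2002), 195–264.

[NTV] P. W. Ng, H. Thiel and E. Vilalta, *The Global Glimm Property for C\*-algebras of topological dimension zero*, Bull. Lond. Math. Soc. 58 (2026), e70343.

[R] L. Robert, *On the Lie ideals of C\*-algebras*, J. Operator Theory 75 (2016), 387–408.

[RR] L. Robert and M. Rørdam, *Divisibility properties for C\*-algebras*, Proc. Lond. Math. Soc. 106 (2013), 1330–1370.

[RT] L. Robert and A. Tikuisis, *Nuclear dimension and $\mathcal Z$-stability of non-simple C\*-algebras*, Trans. Amer. Math. Soc. 369 (2017), 4631–4670.

[TV] H. Thiel and E. Vilalta, *Nowhere scattered C\*-algebras*, J. Noncommut. Geom. 18 (2024), 231–263.

[V] E. Vilalta, *Nowhere scattered multiplier algebras*, Proc. Roy. Soc. Edinburgh Sect. A, doi:10.1017/prm.2023.123; arXiv:2304.14007.

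[WZ] W. Winter and J. Zacharias, *The nuclear dimension of C\*-algebras*, Adv. Math. 224 (2010), 461–498.
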